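# Faithfulness without a preorder: a corrected and intrinsic characterization of graphical independence models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeghi (2017) characterized the independence models that are faithful to a chain mixed graph by the gaussoid axioms and the existence of a preorder with two stability properties. We show that this characterization fails for a five-dimensional Gaussian distribution. We prove a correct version with weaker stability hypotheses, and then eliminate both the unknown preorder and the upward-stability hypothesis. For chain graphs and directed acyclic graphs we obtain short axioms that mention only the independence model. We also show that every mixed graph has a faithful Gaussian distribution, and that no finite list of universal axioms can replace our conditions.

## 1. Setting and previous results

Throughout, $V$ is finite and juxtaposition denotes union. An *independence model* $J$ is a set of statements $A\perp B\mid C$ about disjoint subsets of $V$, including the trivial ones with $A$ or $B$ empty. It is a *gaussoid* if it satisfies the compositional graphoid axioms (symmetry, decomposition, weak union, contraction, intersection, composition) and *singleton-transitivity*:
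$$i\perp j\mid C\ \text{ and }\ i\perp j\mid Ck\quad\Longrightarrow\quad i\perp k\mid C\ \text{ or }\ j\perp k\mid C .$$

Elements $i,j$ are *separable* if $i\perp j\mid C$ for some $C$. The *skeleton* of $J$ joins the inseparable pairs. A statement $i\perp j\mid C$ of $J$ is *irreducible* if $i\not\perp j\mid C\setminus k$ for every $k\in C$.

**Graphs.** Graphs have no loops. Their edges are lines $u-v$, arrows $u\to v$ and arcs $u\leftrightarrow v$. An edge end without an arrowhead is a *tail*.

A *section* of a walk is a maximal subwalk of lines, possibly a single vertex. It is a *collider* if it is met by arrowheads on both sides. A walk is *connecting given $C$* if its collider sections meet $C$ and its other sections avoid $C$. The model $J(G)$ consists of the statements $A\perp B\mid C$ for which no such walk joins $A$ to $B$.

A walk of lines and forward arrows is *anterior*, and *semi-directed* if it contains an arrow. The set $\operatorname{ant}(S)$ consists of $S$ and all vertices with an anterior walk to $S$. A *chain mixed graph* (CMG) has no semi-directed cycle. A *chain graph* is a CMG without arcs, and a *DAG* is a chain graph without lines. A graph $G$ is *maximal* if all non-adjacent pairs are separable in $J(G)$. A model $J$ is *graphical* if $J=J(G)$ for a CMG $G$.

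**Preorders.** For a preorder $\le$, put ${\downarrow}S=\{k: k\le s\text{ for some }s\in S\}$. Smaller means earlier, which reverses the convention of [S17]. A simple graph is *oriented by $\le$* if each edge $uv$ has an arrowhead at $v$ exactly when $v\not\le u$. Such graphs are called *anterial*. They are CMGs and satisfy $\operatorname{ant}(S)\subseteq{\downarrow}S$.

Let $G(J,\le)$ be the skeleton of $J$ oriented by $\le$. The preorder is *compatible* if $\operatorname{ant}(S)={\downarrow}S$ in this graph for all $S$.

**Previous results.** The general characterization in the literature is Theorem 17 of Sadeghi [S17]. It asserts that $J$ is graphical if and only if $J$ is a gaussoid and some compatible preorder satisfies the following two conditions.

* **(S1)** $i\perp j\mid C$ implies $i\perp j\mid Ck$ whenever $k\notin ijC$ lies in ${\downarrow}ij$ or is equivalent to an element of $C$.
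* **(S2)** $i\perp j\mid C$ implies $i\perp j\mid C\setminus k$ whenever $k\notin{\downarrow}ij$ and $k$ is not strictly below any element of $C$.

This theorem is used by Sadeghi and Soo [SS] and by Meek and Sadeghi [MS]. Meek and Sadeghi study models already known to come from a mixed graph. They characterize those that come from a CMG and represent them canonically by "induced arrowheads".

For undirected graphs, Pearl and Paz gave a finite axiomatization (see [P]). For DAGs, Verma and Pearl [VP] gave a recognition algorithm, and Li [Li] excluded axiomatizations by Horn or disjunctive clauses.

Faithful Gaussian distributions are known for undirected graphs [LM], DAGs [GP], path diagrams [Sp], ancestral graphs [RS], and chain graphs [Pe] with their marginals and conditionals [S16]. To my knowledge their existence was open for general anterial graphs.

## 2. New results

**Theorem 1.** There is a regular Gaussian distribution on five variables whose model satisfies (S1) and (S2) for a compatible partial order but is not graphical.

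Thus [S17, Theorem 17] is false as stated. Its proof applies fact (F2) below to $G(J,\le)$, which need not be maximal.

Our replacement uses two weaker conditions.

* **(U)** $i\perp j\mid C$ implies $i\perp j\mid Ck$ for all $k\in{\downarrow}ij\setminus ijC$.
* **(D)** If $i\perp j\mid C$ is irreducible, then $C\subseteq{\downarrow}ij$.

Clearly (S1) implies (U). Applying (S2) to a maximal element of $C\setminus{\downarrow}ij$ gives (D).

We also read a relation directly from $J$. Write $k\preceq l$ if conditioning on $k$ never destroys a statement that mentions $l$:
$$k\preceq l\quad\iff\quad \big(\,i\perp j\mid C,\ \ l\in ijC,\ \ k\notin ijC\ \Longrightarrow\ i\perp j\mid Ck\,\big)\ \text{ for all } i,j,C.$$
In every gaussoid $\preceq$ is a preorder (Lemma 7). Put $G_J=G(J,\preceq)$.

**Theorem 2 (main theorem).** For an independence model $J$, the following are equivalent.

* **(a)** $J$ is graphical.
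* **(b)** $J$ is a gaussoid, and some compatible preorder satisfies (U) and (D) and makes $G(J,\le)$ maximal.
* **(c)** $J$ is a gaussoid, $G_J$ is maximal, and $C\subseteq\operatorname{ant}_{G_J}(ij)$ for every irreducible statement $i\perp j\mid C$.

In that case $J=J(G_J)$, and $J=J(G(J,\le))$ for every preorder as in (b). Moreover, $J$ is the model of a regular Gaussian distribution.

Condition (c) involves no search over preorders and no upward-stability hypothesis. For a gaussoid, it can be checked in time polynomial in $|V|$ and the number of statements $i\perp j\mid C$ in $J$, since Lemmas 11 and 12 reduce maximality to connectivity tests.

The orientation rule defining $G_J$ is familiar in causal discovery [CH]. That such a graph represents a model *known to be graphical* is essentially the canonical representation of [MS]. What is new is a correct criterion for an arbitrary independence model.

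**Theorem 3.** A model $J$ is the model of a chain graph if and only if it is a gaussoid satisfying:

* **(C1)** if $i,j$ are inseparable, then $i\preceq j$ or $j\preceq i$;
* **(C2)** if $i\perp j\mid C$ is irreducible and $k\in C$, then $k\preceq i$ or $k\preceq j$.

It is the model of a DAG if and only if, in addition:

* **(C3)** there are no irreducible statements $a\perp b\mid C$ and $c\perp d\mid D$ with $c,d\in C$ and $a,b\in D$.

Axiom (C3) is a variant of Pearl's chordality axiom [P].

**Theorem 4.** For every graph $H$ with lines, arrows and arcs, cycles allowed, $J(H)$ is the model of a regular Gaussian distribution.

A *universal axiom in $r$ variables* is a sentence "for all $X_1,\dots,X_r\subseteq V$, $\varphi$". Here $\varphi$ is a Boolean combination of independence statements and cardinality conditions about sets formed from the $X_t$ by union, intersection and complement. The gaussoid axioms have this form.

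**Theorem 5.** For every $r$, some non-graphical regular Gaussian model satisfies all universal axioms in $r$ variables that are valid for DAG models. Hence none of the three classes in Theorems 2 and 3 is characterized by finitely many universal axioms, even among regular Gaussian models.

## 3. Preliminaries

For $S\subseteq V$, let $\Gamma(S)$ be the undirected graph on $S$ joining $u,v$ when $u\not\perp v\mid S\setminus uv$. It contains every skeleton edge inside $S$. We use four published facts.

* **(F1)** Models of CMGs and of regular Gaussian distributions are gaussoids [LS, Theorem 1], [S17, Proposition 2], [LM].
* **(F2)** Let $G$ be a maximal CMG and $J$ a compositional graphoid. If $i\perp j\mid\operatorname{ant}(ij)\setminus ij$ holds in $J$ for all non-adjacent $i,j$, then $J(G)\subseteq J$ [LS, Theorem 4].
* **(F3)** In a graphoid, if $C\subseteq S$ separates $i$ from $j$ in $\Gamma(S)$, then $i\perp j\mid C$ (Pearl and Paz; see [P]).
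* **(F4)** A chain graph has the same model as some DAG if the following holds for every connected component $\tau$ of its lines: the skeleton on $\tau\cup\operatorname{pa}(\tau)$, with all pairs of parents of $\tau$ joined, is chordal [AMP].

### Gaussoids

In Lemmas 6–9, $J$ is a gaussoid.

**Lemma 6.** If $i\perp j\mid C$ and $i\perp j\mid Ck$, then $i\perp k\mid Cj$ or $j\perp k\mid Ci$.

*Proof.* Apply singleton-transitivity, composition and weak union. ∎

**Lemma 7.** The relation $\preceq$ is a preorder.

*Proof.* Reflexivity is vacuous. Let $k\preceq l\preceq m$, and let $i\perp j\mid C$ with $m\in ijC$ and $k\notin ijC$. We need $i\perp j\mid Ck$. This is immediate if $l\in ijCk$.

Otherwise $l\preceq m$ gives $i\perp j\mid Cl$. By Lemma 6 we may assume $i\perp l\mid Cj$. Since $k\preceq l$, we get $i\perp j\mid Clk$ and $i\perp l\mid Cjk$. Intersection and decomposition give $i\perp j\mid Ck$. ∎

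We write $\langle S\rangle$ for the down-set of $S$ under $\preceq$. By definition, $\preceq$ satisfies (U).

**Lemma 8.** A gaussoid $J'$ that contains all irreducible statements of $J$ contains $J$.

*Proof.* By decomposition and composition it suffices to treat statements $i\perp j\mid C$. Induct on $|C|$. If the statement is reducible, then $J$ contains $i\perp j\mid C\setminus k$ for some $k\in C$. By singleton-transitivity it also contains, say, $i\perp k\mid C\setminus k$. Both lie in $J'$ by induction. Composition and weak union in $J'$ finish the proof. ∎

**Lemma 9.** Suppose $\le$ satisfies (U), $i\perp j\mid C$, and $ijC\subseteq S\subseteq C\cup{\downarrow}ij$. Then $C$ separates $i$ from $j$ in $\Gamma(S)$.

*Proof.* We first show, for any $S$, that an induced path $P=(x_0,\dots,x_m)$ of $\Gamma(S)$ satisfies $x_0\not\perp x_m\mid S\setminus P$. (Compare the argument for trees in [BGM].) For $m=1$ this is the definition.

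Let $m\ge2$ and $S'=S\setminus x_1$. For $t\ge3$, the vertex $x_t$ is not adjacent to $x_1$. By intersection and contraction it therefore has the same neighbours in $\Gamma(S')$ as in $\Gamma(S)$. Also $x_0,x_2$ are adjacent in $\Gamma(S')$, since otherwise Lemma 6 would make $x_1$ non-adjacent to $x_0$ or $x_2$ in $\Gamma(S)$. So $P\setminus x_1$ is an induced path of $\Gamma(S')$, and induction applies.

Now suppose the lemma fails, and let $P$ be a shortest path from $i$ to $j$ avoiding $C$. It is induced, so $i\not\perp j\mid S\setminus P$. But $S\setminus P$ is obtained from $C$ by adding elements of ${\downarrow}ij$, contradicting (U). ∎

### Walks

The next three lemmas are essentially standard (see [LS], [S17]). We prove the forms we need.

A *collider walk* between distinct vertices $u,v$ is a single edge or a walk
$$u\ {*}\!\!\to\rho_1\leftrightarrow\rho_2\leftrightarrow\cdots\leftrightarrow\rho_m\leftarrow\!\!{*}\ v,$$
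where the $\rho_t$ are sections and $*$ is a tail or an arrowhead. The $\rho_t$ may contain $u$ or $v$.

On any walk, list in order the occurrences of vertices in non-collider sections. Call this the *non-collider sequence*. Consecutive terms are equal or joined by a collider subwalk.

**Lemma 10.** In any graph, with $i,j\notin C$:

1. Every vertex in a non-collider section of a walk is anterior to an endpoint or has a semi-directed walk to a collider section. Hence a walk connecting $i,j$ given $C$ lies in $\operatorname{ant}(ijC)$.
2. Suppose a walk between $i,j$ has its non-collider sections outside $C$ and its collider sections inside $\operatorname{ant}(ijC)$. Then some walk connects $i,j$ given $C$.

*Proof.* (1) Leave the section on a side without an arrowhead. Continue until an endpoint or a collider section is reached.

(2) Suppose a collider section $\rho$ misses $C$. Take $k\in\rho$ and a shortest anterior path $\pi$ from $k$ to $ijC$. If $\pi$ ends in $C$, insert $\pi$ and its reverse at $k$. This replaces $\rho$ by one collider section meeting $C$ and possibly some non-collider sections avoiding $C$. If $\pi$ ends at $j$, replace the part of the walk after $k$ by $\pi$, and act symmetrically if it ends at $i$.

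Each operation preserves the hypotheses and reduces the number of collider sections missing $C$. ∎

**Lemma 11.** Let $H$ be a CMG, $J=J(H)$, and let $k\le l$ mean $k\in\operatorname{ant}(l)$.

1. $k\le l$ implies $k\preceq l$. In particular (U) holds.
2. (D) holds.
3. If $A=\operatorname{ant}(A)$, then $u,v\in A$ are adjacent in $\Gamma(A)$ if and only if a collider walk inside $A$ joins them.
4. $u,v$ are inseparable if and only if a collider walk inside $\operatorname{ant}(uv)$ joins them.

*Proof.* (1) If $k\in\operatorname{ant}(ijC)$, a walk connecting $i,j$ given $Ck$ satisfies the hypothesis of Lemma 10(2) for $C$.

(2) Let $i\perp j\mid C$, and let $k$ be maximal in $C\setminus{\downarrow}ij$. By Lemma 10(1) and acyclicity, $k$ lies in no non-collider section of a walk connecting $i,j$ given $C\setminus k$. Such a walk would therefore connect given $C$. So $i\perp j\mid C\setminus k$.

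(3) A collider walk gives adjacency by Lemma 10(2). Conversely, a walk connecting $u,v$ given $A\setminus uv$ lies in $A$. Its non-collider sequence contains only $u$ and $v$, so somewhere $u$ is followed by $v$.

(4) By (D) and (U), the pair is separable exactly when $u\perp v\mid\operatorname{ant}(uv)\setminus uv$. Apply (3). ∎

**Lemma 12.** In a graph oriented by $\le$, a collider walk between $u,v$ inside ${\downarrow}uv$ is a single edge, or begins and ends with an arc. In particular, chain graphs are maximal.

*Proof.* Suppose a longer such walk begins with $u\to w$. Then $w\not\le u$, so $u\le w\le v$ and ${\downarrow}uv={\downarrow}v$. But the last edge $w'v$ has an arrowhead at $w'$, so $w'\not\le v$, a contradiction. The other end is symmetric.

A chain graph is oriented by its anterior relation, so Lemma 11(4) gives the last claim. ∎

## 4. Proof of the main theorem

The central step shows that every independence is a separation, without assuming a Markov property.

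**Proposition 13.** Let $J$ be a gaussoid, let $\le$ be any preorder satisfying (U) and (D), and put $G=G(J,\le)$. Assume:

* **(M)** no non-adjacent $u,v$ are joined in $G$ by a collider walk inside ${\downarrow}uv$.

Then $J\subseteq J(G)$.

*Proof.* We first prove a claim.

*Claim. If $u,v\in S$ are joined in $G$ by a collider walk whose collider sections all meet $S$, then $u,v$ are adjacent in $\Gamma(S)$.*

Induct on the number $m$ of collider sections. If $m=0$, then $u,v$ are inseparable.

Let $m\ge1$ and suppose $u\perp v\mid S\setminus uv$. Then $u,v$ are non-adjacent in $G$. Put $A={\downarrow}uv$. Delete conditioning elements one at a time, preserving independence, until the statement is irreducible. By (D) the last conditioning set lies in $A$. By (U) we may add $A\setminus uv$ to every conditioning set in this sequence. We obtain
$$S\cup A=S_0\supseteq S_1\supseteq\dots\supseteq S_r=A,\qquad u\perp v\mid S_t\setminus uv\ \text{ for all }t,$$
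where each step deletes at most one element.

The vertices of a section are equivalent, so each section lies inside $A$ or misses $A$. By (M), some section misses $A$. Hence there is a step from $T=S_t$ to $T\setminus k$ such that $T$ meets all sections, while $T\setminus k$ misses a section $\rho$. Then $\rho\cap T=\{k\}$ and $\rho\cap A=\varnothing$. By Lemma 6, after exchanging $u,v$ if necessary,
$$u\perp k\mid T\setminus uk. \tag{1}$$

Let $w$ be the first vertex of $\rho$ on the side of $u$. The subwalk from $u$ to $w$ is a collider walk with fewer than $m$ collider sections, all meeting $T$. By induction $u,w$ are adjacent in $\Gamma(T\cup\rho)$. The lines of $\rho$ are also edges of this graph. So $T\setminus uk$ does not separate $u$ from $k$ in $\Gamma(T\cup\rho)$. Since $\rho\subseteq{\downarrow}k$, this contradicts (1) and Lemma 9. The claim follows.

Now let $i\perp j\mid C$ be irreducible in $J$, and put $A={\downarrow}ij\supseteq C$. A walk of $G$ connecting $i,j$ given $C$ would lie in $A$, by Lemma 10(1). By the claim, its non-collider sequence would give a walk from $i$ to $j$ in $\Gamma(A)$ avoiding $C$. This contradicts Lemma 9. So $J(G)$ contains every irreducible statement of $J$, and Lemma 8 applies. ∎

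**(b) implies (a), with $J=J(G(J,\le))$.** Put $G=G(J,\le)$. Compatibility, maximality and Lemma 11(4) give (M), so $J\subseteq J(G)$. For non-adjacent $i,j$, conditions (D) and (U) give $i\perp j\mid\operatorname{ant}(ij)\setminus ij$. So (F2) gives $J(G)\subseteq J$.

**(a) implies (b).** Let $J=J(H)$ for a CMG $H$, let $\le$ be the anterior relation of $H$, and put $G=G(J,\le)$. By (F1) and Lemma 11, $J$ is a gaussoid satisfying (U) and (D). A line or arrow of $H$ from $u$ to $v$ gives an edge of $G$ with a tail at $u$. So $\le$ is compatible.

To prove maximality, we lift each edge $uv$ of $G$ to a walk of $H$ inside ${\downarrow}uv$. A line lifts to a path of lines, because $u,v$ are anterior to each other in a CMG. Any other edge lifts to a collider walk, by Lemma 11(4).

If the edge has an arrowhead at $v$, so does its lift. For a single-edge lift this follows from $v\not\le u$. A longer lift would otherwise contain an arrow $v\to w$ with $w\le u$ or $w\le v$. This would give $v\le u$ or a semi-directed cycle.

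Thus a collider walk of $G$ inside ${\downarrow}ij$, with $i,j$ non-adjacent, would lift to a collider walk of $H$ inside ${\downarrow}ij$. That would make $i,j$ inseparable, a contradiction. By Lemma 11(4), $G$ is maximal.

**(c) implies (b).** Let $\le$ be the anterior relation of $G_J$. It is contained in $\preceq$, so (U) holds. It agrees with $\preceq$ on adjacent pairs, so $G(J,\le)=G_J$ and $\le$ is compatible. Condition (D) and maximality are assumed. The first implication now also gives $J=J(G_J)$.

**(b) implies (c).** Put $H=G(J,\le)$, so that $J=J(H)$. By Lemma 11(1), $\le$ is contained in $\preceq$. So $H$ and $G_J$ have the same skeleton, every tail of $H$ is a tail of $G_J$, and every arc of $G_J$ is an arc of $H$. In particular, (D) gives the required condition on irreducible statements.

It remains to prove that $G_J$ is maximal. A separable pair satisfies $u\perp v\mid\langle uv\rangle\setminus uv$, by (D) and the definition of $\preceq$. The set $\langle uv\rangle$ is closed under $\operatorname{ant}_H$. So Lemma 11(3) gives:

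> $(*)$ Vertices $u,v$ joined by a collider walk of $H$ inside $\langle uv\rangle$ are adjacent.

Call a walk of lines and arcs *level*. Consider a walk $u\leftrightarrow\rho\leftrightarrow v$ of $G_J$, where $\rho$ is a section. Let $T$ be the component of the lines of $G_J$ that contains $\rho$. Its vertices are $\preceq$-equivalent to each other and $\preceq$-incomparable with $u$ and $v$. We show that $H$ has a level walk from $u$ to $v$ with all inner vertices in $T$.

For $x\in\{u,v\}$, let $T_x$ be the set of vertices of $T$ reached from $x$ by a level walk of $H$ that starts with an arc into $T$ and then stays in $T$. This set is nonempty and is closed under lines and arcs of $H$ within $T$.

Suppose $c'\to c$ in $H$, with $c\in T_x$ and $c'\in T$. Appending this arrow gives a collider walk from $x$ to $c'$ inside $\langle xc'\rangle$. By $(*)$, $x$ and $c'$ are adjacent. They are incomparable, so their edge is an arc and $c'\in T_x$. Hence every edge of $H$ between $T_x$ and $T\setminus T_x$ is an arrow pointing out of $T_x$.

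Suppose $T_u\cap T_v=\varnothing$. The set $T$ is connected in $H$, so take a shortest path in $T$ from $T_u$ to $T_v$. Its first edge points forwards and its last edge points backwards, so it has a collider section. By $(*)$, the two vertices flanking that section are adjacent. This shortens the path, a contradiction. So $T_u$ meets $T_v$, and the required level walk exists.

Finally, suppose $G_J$ is not maximal. By Lemmas 11(4) and 12, some non-adjacent $i,j$ are joined in $G_J$ by a walk $i\leftrightarrow\rho_1\leftrightarrow\dots\leftrightarrow\rho_m\leftrightarrow j$ inside $\langle ij\rangle$. Replace each $\rho_t$ by the following level walk of $H$: return along the preceding arc, follow the level walk just constructed, and return along the following arc.

The result is a level walk of $H$ inside $\langle ij\rangle$ that begins and ends with an arc. It is a collider walk, contradicting $(*)$.

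The Gaussian assertion follows from Theorem 4, whose proof in Section 7 is independent of this section. ∎

## 5. The counterexample: proof of Theorem 1

Let $V=\{a,b,c,d,p\}$. Let $J_0$ have, up to symmetry, exactly the nontrivial statements
$$p\perp a\mid c,\qquad p\perp d\mid b,\qquad a\perp d\mid bc .$$

**The hypotheses of [S17] hold.** Take the partial order whose only strict relations are $c<a$ and $b<d$. Then $G(J_0,\le)$ has arrows $c\to a$, $b\to d$ and arcs $pb,pc,ab,bc,cd$, so the order is compatible. Each of the three statements has $C={\downarrow}ij\setminus ij$, and distinct elements are inequivalent. Thus (S1) and (S2) demand no further statements.

**The model is not graphical.** The first statement is destroyed by conditioning on $b$, so $b\not\preceq a$ and $b\not\preceq c$. Likewise the second gives $c\not\preceq b$ and $c\not\preceq d$. Hence $b$ and $c$ are colliders on the path $a,b,c,d$ of $G_{J_0}$, which therefore connects given $bc$. So $J_0\ne J(G_{J_0})$, and $J_0$ is not graphical by Theorem 2.

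**The model is Gaussian, hence a gaussoid.** For small $\varepsilon>0$, take the positive definite matrix with unit diagonal and
$$\sigma_{pb}=\sigma_{pc}=\sigma_{bc}=\sigma_{ac}=\sigma_{bd}=\varepsilon,\qquad \sigma_{ab}=\sigma_{cd}=2\varepsilon,$$
$$\sigma_{pa}=\sigma_{pd}=\varepsilon^2,\qquad \sigma_{ad}=\frac{4\varepsilon^2-5\varepsilon^3}{1-\varepsilon^2}.$$
Direct substitution gives the three statements. To exclude all others, use
$$\sigma_{uv\cdot C}=\sigma_{uv}-\sum_{k\in C}\sigma_{uk}\sigma_{kv}+O(\varepsilon^3).$$
The seven pairs with covariance of order $\varepsilon$ are thus inseparable. Let $\beta,\gamma\in\{0,1\}$ indicate whether $b\in C$ and $c\in C$. Up to $O(\varepsilon^3)$,
$$\sigma_{pa\cdot C}=\varepsilon^2(1-2\beta-\gamma),\qquad\sigma_{pd\cdot C}=\varepsilon^2(1-\beta-2\gamma),\qquad\sigma_{ad\cdot C}=\varepsilon^2(4-2\beta-2\gamma).$$

The only further candidates are $p\perp a\mid cd$, $p\perp d\mid ab$ and $a\perp d\mid bcp$. By singleton-transitivity, each would make a second pair in $\{p,a,d\}$ independent given $c$, $b$ or $bc$, respectively. The display excludes this.

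Finally, a nontrivial statement with a non-singleton side would give two conditioning sets for one pair, by decomposition and weak union. So the model is exactly $J_0$. ∎

## 6. Chain graphs and DAGs: proof of Theorem 3

**Necessity.** In a chain graph, inseparable vertices are adjacent by Lemma 12, so one is anterior to the other. Lemma 11 then gives (C1) and (C2). If (C3) failed in a DAG, then (D) would make each of $a,b,c,d$ a proper ancestor of another of them. This contradicts acyclicity.

**Sufficiency for chain graphs.** By (C1), $G=G_J$ has no arcs, so it is a chain graph. The preorder $\preceq$ satisfies (U). It satisfies (D) by (C2), and (M) by Lemma 12. Proposition 13 gives $J\subseteq J(G)$.

For the converse, fix $i$. Let $B$ be the set of neighbours $y$ of $i$ with $y\preceq i$. Let $N$ be the set of vertices outside $iB$ that are not strictly above $i$ under $\preceq$. By (C1), no vertex of $N$ is adjacent to $i$. So (D) and (U) give
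$$i\perp y\mid\langle iy\rangle\setminus iy\qquad(y\in N). \tag{2}$$

We prove $i\perp y\mid B$ for all $y\in N$ by induction on $|\langle iy\rangle|$. Put
$$A=\langle iy\rangle,\qquad Y=\{z\in N:\langle iz\rangle=A\},\qquad Z=A\setminus iBY.$$
We have $iB\subseteq A\subseteq iBN$. So every $z\in Z$ lies in $N$ and has $\langle iz\rangle\subsetneq A$. Induction and composition give $i\perp Z\mid B$. Equation (2) and intersection give $i\perp Y\mid BZ$. Contraction and decomposition give $i\perp y\mid B$.

By composition, $i\perp N\mid B$. Now label any non-adjacent pair $i,j$ so that $j$ is not strictly above $i$. Then $j\in N$ and $B\subseteq\operatorname{ant}(ij)\setminus ij\subseteq BN$. Decomposition and weak union give $i\perp j\mid\operatorname{ant}(ij)\setminus ij$. By (F2), $J=J(G)$.

**Sufficiency for DAGs.** Assume also (C3). Let $\tau$ be a component of the lines of $G$, and put $A=\operatorname{ant}(\tau)$. By Lemma 11(3), the graph in (F4) is the subgraph of $\Gamma(A)$ induced on $\tau\cup\operatorname{pa}(\tau)$.

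Suppose it has a chordless cycle $Z$ of length at least four, with consecutive vertices $a,c,b,d$. Since $a,b$ are non-adjacent, one of them lies in $\tau$, so $\operatorname{ant}(ab)=A$. The set $(A\setminus Z)\cup cd$ separates $a,b$ in $\Gamma(A)$. By (F3), some subset $C$ of it gives an irreducible statement $a\perp b\mid C$.

By Lemma 9, applied to the anterior relation, $C$ separates $a,b$ in $\Gamma(A)$. It must meet both routes around $Z$, so $c,d\in C$. Symmetrically there is an irreducible statement $c\perp d\mid D$ with $a,b\in D$. This contradicts (C3), so (F4) applies. ∎

## 7. Gaussian realization: proof of Theorem 4

Discard duplicate edges and give each remaining edge a real parameter. Let $L$ and $W$ be the symmetric matrices of line and arc parameters. Let $B_{vu}$ be the parameter of $u\to v$. All other entries are zero. Define
$$K=I-L,\qquad M=K-B,\qquad\Omega=K+W,\qquad\Sigma=M^{-1}\Omega M^{-\mathsf T}.$$
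For small parameters, $\Sigma$ is positive definite.

**Step 1: a walk expansion.** For a walk $\omega$, let $\theta^\omega$ be the product of its edge parameters, with multiplicity, and let $\kappa(\omega)$ be its number of collider sections. We claim
$$\sigma_{ij\cdot C}=\sum_{\omega}(-1)^{\kappa(\omega)}\theta^\omega, \tag{3}$$
summed over the walks from $i$ to $j$ that connect given $C$.

Put $R=V\setminus C$. The conditional covariance matrix is $\big((M_{VR})^{\mathsf T}\Omega^{-1}M_{VR}\big)^{-1}$. By the Schur complement formula, this is the upper left block of $(Z-E)^{-1}$, where
$$Z=\begin{pmatrix}0&K_{RV}\\K_{VR}&-K\end{pmatrix},\qquad E=\begin{pmatrix}0&(B_{VR})^{\mathsf T}\\B_{VR}&W\end{pmatrix}.$$
Let $N$ be $(K_{RR})^{-1}$, padded with zeros to a $V\times V$ matrix. Multiplication verifies that
$$Z^{-1}=\begin{pmatrix}N_{RR}&N_{RV}\\N_{VR}&N-K^{-1}\end{pmatrix}.$$
The entries of $N$ sum the weights of walks of lines that avoid $C$. Those of $K^{-1}-N$ sum the weights of walks of lines that meet $C$.

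Expand $(Z-E)^{-1}=\sum_{n\ge0}Z^{-1}(EZ^{-1})^n$. Read the first block index as "tail or end of the walk" and the second as "arrowhead". Each factor $E$ supplies an arrow or an arc, and each factor $Z^{-1}$ supplies a section. A section between two arrowheads must meet $C$ and carries a minus sign. Every other section must avoid $C$. This proves (3).

**Step 2: no total cancellation.** Suppose a connecting walk exists. We show that the power series (3) is nonzero.

Call a line *free* if both its ends lie in $R$. A *passage* of a walk is a maximal subwalk of free lines, possibly a single vertex of $R$. It lies in one component $Q$ of the graph of free lines on $R$. Each end of a passage has one of three types:

* $\mathsf t$: the tail of an arrow, or an end of the walk;
* $\mathsf h$: an arrowhead;
* $\mathsf c$: a line leading into $C$.

A walk from $i$ to $j$ connects given $C$ exactly when none of its arrows has its tail in $C$ and no passage has the unordered type $\mathsf{hh}$ or $\mathsf{tc}$. Thus each end type has exactly one forbidden partner.

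Choose a connecting walk $\omega$ with the fewest non-free edges. Given two of its passages in one component $Q$, we can join the entry of the earlier to the exit of the later by free lines. This removes a non-free edge, so that entry and that exit must form a forbidden pair.

Suppose $Q$ contained three passages. The first two entries would both be the forbidden partner of the third exit, and so would have the same type. Then the first entry and the second exit would form an allowed pair, a contradiction. So each $Q$ contains at most two passages. The same holds for every connecting walk with monomial $\theta^\omega$, since it has equally few non-free edges.

The monomial determines the multiset of end types in each $Q$. With at most two passages, this multiset determines the number of $\mathsf{tt}$ passages. Indeed, none of
$$\mathsf{tt}+\mathsf{tt},\qquad\mathsf{tt}+\mathsf{th},\qquad\mathsf{tt}+\mathsf{hc},\qquad\mathsf{tt}+\mathsf{cc}$$
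can be regrouped into different allowed pairs.

So the monomial determines the number $s$ of sections met by no arrowhead, as these are the $\mathsf{tt}$ passages. A walk with $a$ arcs and $b$ arrows has $a+b+1$ sections and $2a+b$ arrowheads. Counting arrowheads by sections gives $\kappa=s+a-1$. All connecting walks with monomial $\theta^\omega$ therefore have the same sign, and its coefficient is nonzero.

**Conclusion.** The rational function $\sigma_{ij\cdot C}$ vanishes identically if and only if $i\perp j\mid C$ lies in $J(H)$. Choose small parameters outside the zero sets of the finitely many nonzero ones. In both models, $A\perp A'\mid C$ holds exactly when $i\perp j\mid C$ for all $i\in A$ and $j\in A'$. So the models are equal. ∎

## 8. No finite universal axiomatization: proof of Theorem 5

Let $V=ij\cup K$, where $|K|=2^r+2$ and $i,j\notin K$. Let $J_1$ have, up to symmetry, only the nontrivial statements $i\perp j\mid\varnothing$ and $i\perp j\mid K$.

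**The model is not graphical.** The second statement is irreducible. In a CMG, Lemma 11 would give $K\subseteq\operatorname{ant}(ij)$, and then $i\perp j\mid k$ for each $k\in K$.

**The model is Gaussian.** Let $H$ have arrows in both directions between all pairs in $K$, together with $i\to k_1$ and $j\to k_2$ for distinct $k_1,k_2\in K$. Then $\operatorname{ant}(k)=V$ for every $k\in K$. By Lemma 10(2), the walks $i\to k_1$ and $i\to k_1\leftarrow k$ show that $i$ is inseparable from every vertex of $K$. The same holds for $j$. So only the pair $i,j$ can be separable.

If $\varnothing\ne C\ne K$, choose $k\in K\setminus C$. Apply Lemma 10(2) to $i\to k_1\leftarrow k\to k_2\leftarrow j$, omitting a step if $k\in\{k_1,k_2\}$. This shows that $C$ does not separate $i,j$.

Every walk from $i$ to $j$ contains a collider and an arrow with its tail in $K$. So $\varnothing$ and $K$ both separate $i,j$. Hence $J(H)=J_1$, and Theorem 4 applies.

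**The model satisfies the axioms.** Fix $X_1,\dots,X_r\subseteq V$. Two distinct elements $s,t\in K$ belong to exactly the same sets $X_q$. Every set formed from the $X_q$ then contains both or neither of $s,t$. Call such a set *unsplit*. It suffices to find a DAG on $V$ that agrees with $J_1$ on all statements about unsplit sets, since $\varphi$ then has the same truth value in both models.

Put $L=K\setminus st\neq\varnothing$. Take a complete DAG on $L$ and add
$$j\to s,\quad j\to t,\quad s\to t,\qquad i\to l,\quad s\to l,\quad l\to t\quad(l\in L).$$
The non-adjacent pairs are $ij$, $is$, $it$ and $jl$ for $l\in L$. Consider a nontrivial separation $A\perp B\mid C$ with $A,B,C$ unsplit.

* The vertices $j$ and $l$ are not on opposite sides. If $s\notin C$, then $j\to s\to l$ connects. Otherwise $t\in C$, and $j\to t\leftarrow l$ connects.
* The vertex $i$ is not opposite $s,t$. For any $l\in L$, one of $i\to l\leftarrow s$ and $i\to l\to t$ connects.

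So the statement is $i\perp j\mid C$. If $s,t\notin C$ and some $l\in C$, then $i\to l\leftarrow s\leftarrow j$ connects. If $s,t\in C$ and some $l\notin C$, then $i\to l\to t\leftarrow j$ connects. This leaves $C=\varnothing$ and $C=K$. Both separate, because $i,j$ have no parents and no common child. ∎

**Remark.** Neither graph condition in Theorem 2(c) can be dropped. The model $J_0$ satisfies the condition on irreducible statements, since $c\preceq a$ and $b\preceq d$ and both pairs are adjacent. The graph $G_{J_1}$ is a chain graph, hence maximal. Both models are Gaussian and neither is graphical.
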